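\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{Second-order escape rate and sharp bounds for a time-dependent hole in the doubling map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the doubling map with an interval hole whose position and size change arbitrarily in time. For holes of length at most $h$ we prove an overlap formula for the escape rate with error $O(h^3\ln^2h)$, uniformly in the motion. Near a periodic orbit it gives the linear and $h^2\ln h$ terms explicitly for oscillating, breathing and random holes, and it corrects the formula of Livorati et al.\ already at first order. We also bound the escape over all motions. The hole $[0,h)$ is the slowest for every $h$ and at every time. The fastest rate is bounded by a function of the binary digits of $h$, and the bound is attained when these digits contain no long run of ones.
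\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A dynamical system is opened by marking a subset of its phase space, the hole, and discarding each orbit when it first arrives there \cite{APT}. The basic observable is the fraction $\rho(N)$ of initial conditions still present after $N$ steps. In uniformly chaotic systems it decays exponentially, at a rate $\gamma$ that depends on the position of the hole as well as on its measure $h$. For a fixed hole shrinking to a periodic point with multiplier $\Lambda$, one has $\gamma=(1-\Lambda^{-1})h+o(h)$ \cite{KL,BY}. For the doubling map, further terms are known for Markov holes \cite{GDA,CKD} and for the hole $[0,h)$ \cite{D}. The last paper also proposes, on numerical evidence, the $h^2\ln h$ term at a general periodic point. The extreme positions of a fixed Markov hole are studied in \cite{BY,BCL}.

Livorati, Georgiou, Dettmann and Leonel \cite{LGDL} let the hole oscillate or breathe around a periodic point. They found that $\gamma$ follows the overlap of the hole with its image one orbit period later, once a shift taken from numerical data is added. For the breathing hole they averaged a static second-order formula with a fitted coefficient. They left open the mismatch seen for fast driving, the exact higher-order terms, and non-periodic motion.

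The closest rigorous results on time-dependent holes are of two kinds. First-order formulas with an $o(h)$ error hold for broad classes of maps, either averaged over random holes \cite{BV} or along typical realisations of an ergodic driving \cite{AFGV}. Sharp bounds over all motions are known for the map $x\mapsto bx$ when the holes are cylinders of one fixed length. These are due to Kong, Sun and Wang for $b\ge3$ \cite{KSW} and to Sun for $b=2$ \cite{Sun}.

Here we go beyond both kinds of result for the doubling map, allowing any sequence of intervals. Theorem~\ref{t1} determines the escape rate through second order, with a remainder of optimal order. Theorem~\ref{t2} evaluates it near a periodic orbit and answers the three questions of \cite{LGDL} to order $h^2\ln h$. Theorem~\ref{t3} bounds the escape for intervals of arbitrary length and position. We borrow three ideas: removing the quickly returning part of a rare event, from extreme value theory \cite{OB,FFT}; expanding $\gamma$ in correlation functions \cite{BD}; and the induction on ratios used to count words with forbidden factors \cite{Och,Ros}.

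Section~\ref{sec2} introduces the map and the holes. The theorems are stated, proved and discussed in Sec.~\ref{sec3}, and Sec.~\ref{sec4} contains our conclusions.

\section{The mapping, the holes and basic properties}
\label{sec2}

Let $f(x)=2x \bmod 1$ on the circle, and let $|\cdot|$ denote Lebesgue measure. The hole at time $n\ge0$ is a half-open arc $H_n$ of length $h_n$, possibly empty. The survival probability and the escape rate are
\begin{equation}
\rho(N)=\big|\{x: f^nx\notin H_n \text{ for } 0\le n<N\}\big|,\qquad
\gamma=-\lim_{N\to\infty}\frac1N\ln\rho(N).
\end{equation}
For a general motion the limit need not exist, and every estimate of $\gamma$ is meant for both the upper and the lower limit. We write $\langle\cdot\rangle$ for the long-time average over $n$.

Two motions were considered in \cite{LGDL}, both around a point $\bar x$ of prime period $p$, with frequency $\omega=2\pi/\tau$. The \emph{oscillating} hole has length $\bar h$ and centre $\bar x+\epsilon\cos(\omega n+\phi)$. The \emph{breathing} hole has centre $\bar x$ and length $\bar h+2\epsilon\cos(\omega n+\phi)$, where $\epsilon\le\bar h/2$. The approximation proposed for the oscillating hole is
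\begin{equation}
\gamma_{oh}=\bar h\left(1-\left\langle\frac{|f^p(H_n)\cap H_{n+p}|}{|f^p(H_n)|}\right\rangle\right).
\label{oh}
\end{equation}

We use two properties of $f$. If $I$ is an arc with $|I|\le2^{-k}$, then $f^k$ is injective on $I$, so for every measurable set $D$
\begin{equation}
|I\cap f^{-k}D|\le2^{-k}|D|.
\label{P1}
\end{equation}
For the second property, put $\cov_k(X,D)=|X\cap f^{-k}D|-|X||D|$. The map $f^k$ wraps any arc $I$ a whole number of times round the circle, and once more over an arc $I'$. The complete turns do not contribute to the covariance, so
\begin{equation}
\cov_k(I,D)=2^{-k}\cov_0(I',D),
\label{P2}
\end{equation}
where $I'$ does not depend on $D$. Define $\Delta(D)=\sup_I|\cov_0(I,D)|$, the supremum being over arcs. If $X$ is a union of $c$ disjoint arcs, Eq.~(\ref{P2}) gives
\begin{equation}
|\cov_k(X,D)|\le c\,2^{-k}\Delta(D)\le c\,2^{-k}|D|.
\label{P3}
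\end{equation}

\section{Methods, Results and Discussions}
\label{sec3}

\subsection{Overlaps and Escape Rates}

Suppose that $h_n\le h\le1/16$ for all $n$, and let $m=\lfloor\log_2(1/h)\rfloor\ge4$. Thus $h\le2^{-m}<2h$, and $m$ is the time needed to stretch the hole to the size of the circle. We keep the part of the hole that meets no later hole within this time:
\begin{equation}
E_n=H_n\setminus\bigcup_{k=1}^mf^{-k}H_{n+k},\qquad q_n=|E_n|,\qquad C_{n,k}=\cov_k(E_n,E_{n+k}).
\end{equation}
For $k\le m$, at most two components of $f^{-k}H_{n+k}$ meet $H_n$. Hence $E_n$ consists of at most $2m+1$ arcs. The definition of $E_n$ and Eq.~(\ref{P3}) give
\begin{equation}
C_{n,k}=-q_nq_{n+k}\quad(1\le k\le m),\qquad |C_{n,k}|\le(2m+1)2^{-k}h\quad(k>m).
\label{Cb}
\end{equation}
In particular $\sum_k|C_{n,k}|=O(mh^2)$.

\begin{theorem}
\label{t1}
For every sequence of arcs of length at most $h\le1/16$, and every $N$,
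\begin{equation}
-\ln\rho(N)=\sum_{n<N}\Gamma_n+O(h+Nm^2h^3),\qquad
\Gamma_n=q_n+\tfrac12q_n^2-\sum_{k\ge1}C_{n,k},
\label{main}
\end{equation}
with an absolute implied constant. Hence $\gamma=\langle\Gamma_n\rangle+O(h^3\ln^2h)$ whenever the average exists, in particular for all periodic motions, uniformly in period and amplitude.
\end{theorem}

By Eq.~(\ref{Cb}) the series can be cut at $k=2m$ within this error. The formula therefore needs only finitely many intersections of intervals at each time.

\begin{proof}
Fix $N$ and erase the holes at times $n\ge N$. Until the last step, $E_n$ and $\Gamma_n$ refer to this truncated sequence. Define
\begin{equation}
A_n=\{x:f^kx\notin H_{n+k}\text{ for all }k\ge0\},\qquad s_n=|A_n|,\qquad B_n=H_n\cap f^{-1}A_{n+1}.
\label{AB}
\end{equation}
Then $s_0=\rho(N)$, $s_n=1$ for $n\ge N$, and $|B_n|=s_{n+1}-s_n$. Sorting the escaping points by their last visit to a hole gives the first of the identities
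\begin{equation}
1_{A_n}=1-\sum_{i\ge0}1_{B_{n+i}}\circ f^i,\qquad B_n=E_n\cap f^{-m-1}A_{n+m+1}.
\label{last}
\end{equation}
The second follows from the definitions.

\emph{Step 1: a bound on the ratios.} Let $\zeta=1+2^{1-m}$. Then $\zeta\le9/8$, $\zeta-1<4h$ and $\zeta^m\le e^{1/2}<2$. We claim that
\begin{equation}
s_n\le s_{n+1}\le\zeta s_n .
\label{ratio}
\end{equation}
This is clear for $n\ge N$. Assume it for all indices above $n$. Since $B_n\subset H_n\cap f^{-m}A_{n+m}$, Eq.~(\ref{P1}) gives
\[
s_{n+1}-s_n\le2^{-m}s_{n+m}\le2^{-m}\zeta^{m-1}s_{n+1}\le(1-\zeta^{-1})s_{n+1},
\]
which is the claim for $n$. In particular $s_n>0$ and $|B_n|\le4hs_n$.

\emph{Step 2: first order.} By Eqs.~(\ref{last}), (\ref{P3}) and (\ref{ratio}),
\[
\Delta(A_n)\le\sum_{i\ge0}2^{-i}|B_{n+i}|\le4hs_n\sum_{i\ge0}(\zeta/2)^i=O(hs_n).
\]
For any arc $I$, including the whole circle, $E_n\cap I$ consists of $O(m)$ arcs. Apply Eq.~(\ref{P3}) with $X=E_n\cap I$, $D=A_{n+m+1}$ and $k=m+1$. Since $s_{n+m+1}/s_n=1+O(mh)$, we obtain
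\begin{equation}
|B_n\cap I|=s_n\big(|E_n\cap I|+O(mh^2)\big).
\label{first}
\end{equation}
Taking $I$ to be the circle shows that $g_n:=\ln(s_{n+1}/s_n)=q_n+O(mh^2)$.

\emph{Step 3: second order.} Insert the first identity of (\ref{last}) into the second, and use $\sum_{k>m}|B_{n+k}|=1-s_{n+m+1}$. This gives the exact relation
\begin{equation}
|B_n|=q_ns_{n+m+1}-\sum_{k>m}\cov_k(E_n,B_{n+k}).
\label{exact}
\end{equation}
Apply Eq.~(\ref{P2}) to each of the $O(m)$ arcs of $E_n$, and then Eq.~(\ref{first}) at time $n+k$. The result is
\[
\cov_k(E_n,B_{n+k})=s_{n+k}\big(C_{n,k}+O(2^{-k}m^2h^2)\big).
\]
We also have $1\le s_{n+k}/s_{n+1}\le\zeta^k\le1+4hk\zeta^k$. Together with Eq.~(\ref{Cb}), this gives, for $k>m$,
\[
\frac{\cov_k(E_n,B_{n+k})}{s_{n+1}}=C_{n,k}+O\big(kmh^2(\zeta/2)^k\big).
\]
These errors add up to $O(m^2h^3)$, because $\sum_{k>m}k(\zeta/2)^k=O(mh)$. By Step 2,
\[
\frac{s_{n+m+1}}{s_{n+1}}=\exp\sum_{k=1}^mg_{n+k}=1+\sum_{k=1}^mq_{n+k}+O(m^2h^2).
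\]
Dividing Eq.~(\ref{exact}) by $s_{n+1}$ and using Eq.~(\ref{Cb}) for $k\le m$, we find
\[
1-e^{-g_n}=q_n-\sum_{k\ge1}C_{n,k}+O(m^2h^3).
\]
The right side is $q_n+O(mh^2)$, so expanding the logarithm yields $g_n=\Gamma_n+O(m^2h^3)$. Summing over $n<N$ proves Eq.~(\ref{main}) for the truncated sequence.

\emph{Step 4: restoring the later holes.} By Eq.~(\ref{P1}), this changes $q_n$ by at most $h\sum_{k\ge N-n}2^{-k}$, which sums over $n<N$ to $O(h)$. The remaining part $\Gamma_n-q_n$ is always $O(mh^2)$, so its last $2m$ values contribute $O(m^2h^2)=O(h)$. For $n<N-2m$, only the terms $C_{n,k}$ with $k\ge N-n-m$ change. By Eq.~(\ref{Cb}) their total over $n$ and $k$ is $O(mh^2)$.
\end{proof}

The order of the remainder cannot be improved. Take $h=2^{-m}$ and the fixed hole given by the binary word $1^{m-1}0$. Then $q_n=q=h-h^2$, $C_{n,k}=qh^2$ for $m<k<2m$, and $C_{n,k}=0$ for $k\ge2m$. Thus $\Gamma_n=h+(m-\frac12)h^2+O(mh^3)$. The exact rate solves $e^\gamma=1+he^{m\gamma}$ (see Theorem~\ref{t3}), so
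\[
\gamma=h+(m-\tfrac12)h^2+\tfrac32m^2h^3+O(mh^3).
\]

\subsection{Holes Near a Periodic Orbit}

Let $\bar x$ have prime period $p$, and put $\Lambda=2^p$. Consider holes $H_n=\bar x+\bar hJ_n$, where the $J_n\subset[-R,R]$ are arbitrary intervals. Define
\begin{equation}
\theta_n=\Big|J_n\setminus\bigcup_{j\ge1}\Lambda^{-j}J_{n+jp}\Big|,\qquad M=\lfloor\log_2(1/\bar h)\rfloor .
\label{theta}
\end{equation}

\begin{theorem}
\label{t2}
For small $\bar h$, with constants depending only on $p$ and $R$,
\begin{equation}
-\ln\rho(N)=\sum_{n<N}\Big(\bar h\theta_n+\bar h^2\theta_n\sum_{k=1}^M\theta_{n+k}\Big)+O(\bar h+N\bar h^2).
\label{finite}
\end{equation}
If the averages $\bar\theta=\langle\theta_n\rangle$ and $\kappa_k=\langle\theta_n\theta_{n+k}\rangle-\bar\theta^2$ exist, then
\begin{equation}
\gamma=\bar\theta\,\bar h+\bar\theta^2\,\bar h^2\log_2\frac1{\bar h}+\bar h^2\sum_{k=1}^M\kappa_k+O(\bar h^2).
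\label{rate}
\end{equation}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{t1} with $h=2R\bar h$, so that $m=M+O(1)$. Let $1\le l\le m-p$, $u\in J_n$ and $v\in J_{n+l}$. The equation $f^l(\bar x+\bar hu)=\bar x+\bar hv$ means
\[
f^l\bar x-\bar x=\bar h(v-2^lu)\pmod 1 .
\]
The right side has modulus at most $2^{-p}$, while distinct points of the orbit are at least $1/(2^p-1)$ apart. The equation therefore holds exactly when $p$ divides $l$ and $v=2^lu$.

Consequently, step $l\le m-p$ removes from $H_n$ the set $\bar x+\bar h(J_n\cap2^{-l}J_{n+l})$ if $p$ divides $l$, and nothing otherwise. The steps $m-p<l\le m$ remove a measure $O(h^2)$, by Eq.~(\ref{P1}). The sets in Eq.~(\ref{theta}) with $jp>m-p$ lie in an interval of length $O(h)$. Hence $q_n=\bar h\theta_n+O(h^2)$.

Now let $k>m$ and $U=\bar x+[-2^{-k},2^{-k})$. The pieces removed at steps $k-m\le l\le m-p$ all lie in $U$. So $E_n\setminus U$ consists of $O(k-m)$ arcs, and Eq.~(\ref{P3}) applies to it. Equation~(\ref{P1}), applied to the two halves of $U$, gives $|\cov_k(E_n\cap U,E_{n+k})|\le2^{1-k}h$. It follows that $C_{n,k}=O((k-m)2^{-k}h)$, and so $\sum_{k>m}|C_{n,k}|=O(h^2)$. Therefore
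\[
\Gamma_n=\bar h\theta_n+\bar h^2\theta_n\sum_{k=1}^m\theta_{n+k}+O(h^2).
\]
Replacing $m$ by $M$ costs $O(h^2)$. This proves Eq.~(\ref{finite}), and averaging gives Eq.~(\ref{rate}).
\end{proof}

The number $\bar\theta$ plays the role of the extremal index in the first-order theory of \cite{AFGV}. For a fixed hole containing $\bar x$ we have $\bar\theta=1-\Lambda^{-1}$ and $\kappa_k=0$, in agreement with the formula proposed in \cite{D}. The asymptotic value of the coefficient of $h^2\ln h$ that was fitted in \cite{LGDL} is thus $-(1-\Lambda^{-1})^2/\ln2$. For an integer driving period $\tau$, the $\kappa_k$ sum to zero over each period. The third term of Eq.~(\ref{rate}) is then $O(\tau\bar h^2)$, so it affects the logarithmic order only when $\tau$ is comparable to $M$ or larger.

\subsection{Oscillating Hole}

Put $r=\epsilon/\bar h$ and keep it bounded as $\bar h\to0$; larger amplitudes are covered by Theorem~\ref{t1}. Now $J_n=[-\frac12,\frac12)+r\cos(\omega n+\phi)$, and Eq.~(\ref{oh}) becomes
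\[
\gamma_{oh}=\bar h\,\big\langle|J_n\setminus\Lambda^{-1}J_{n+p}|\big\rangle\ \ge\ \bar\theta\,\bar h .
\]
It keeps only the term $j=1$ of Eq.~(\ref{theta}). There are three cases to discuss.

\emph{Small amplitude.} Suppose that
\begin{equation}
2r\,|\Lambda-e^{ip\omega}|\le\Lambda-1 .
\label{nest}
\end{equation}
The centres of $\Lambda J_n$ and $J_{n+p}$ then differ by at most $(\Lambda-1)/2$, so $\Lambda^{-1}J_{n+p}\subset J_n$ for all $n$. The sets in Eq.~(\ref{theta}) are nested and $\theta_n=1-\Lambda^{-1}$. The motion changes neither the linear nor the logarithmic term.

\emph{Slow driving.} Every interval $J$ satisfies $J\cap\Lambda^{-j}J\subset\Lambda^{-1}J$, by convexity. The endpoints of $J_{n+jp}$ and $J_n$ differ by at most $rjp\omega$. Hence $\theta_n$ and $|J_n\setminus\Lambda^{-1}J_{n+p}|$ are both within $O(\omega)$ of $|J_n\setminus\Lambda^{-1}J_n|$, and $\gamma_{oh}=\bar\theta\bar h+O(\bar h/\tau)$.

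\emph{Fast driving.} A point can now miss the hole after $p$ steps and meet it after $2p$ steps. Take $\bar x=1/3$, $\tau=4$, $r=1/2$ and $\phi=0$, so that $\Lambda=4$. Then $J_0=[0,1)$, $J_2=[-1,0)$ and $J_1=J_3=[-\frac12,\frac12)$. We find $\theta_0=\theta_2=15/16$ and $\theta_1=\theta_3=3/4$, so
\begin{equation}
\gamma=\frac{27}{32}\bar h+\Big(\frac{27}{32}\Big)^2\bar h^2\log_2\frac1{\bar h}+O(\bar h^2),
\qquad\text{whereas}\qquad\gamma_{oh}=\frac{28}{32}\bar h .
\end{equation}

Equation~(\ref{oh}) thus has a first-order error that can be present at small $\tau$ and disappears at large $\tau$. No shift independent of $\tau$ can remove it. A mismatch of this kind was reported in \cite{LGDL}.

\subsection{Breathing Hole}

Here $J_n=[-\ell_n/2,\ell_n/2)$ with $\ell_n=1+2r\cos(\omega n+\phi)$ and $r\le1/2$. Equation~(\ref{theta}) reads
\begin{equation}
\theta_n=\max\Big\{0,\ \ell_n-\sup_{j\ge1}\Lambda^{-j}\ell_{n+jp}\Big\}.
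\end{equation}
The mean of this quantity need not equal the value $1-\Lambda^{-1}$ used in \cite{LGDL}. For $p=2$, $\tau=4$, $r=1/2$ and $\phi=0$, its values are $\frac{15}8,\frac34,0,\frac34$, with mean $\frac{27}{32}$ instead of $\frac34$.

Under condition (\ref{nest}) we have $\ell_{n+p}\le\Lambda\ell_n$ for all $n$. Then
\[
\theta_n=\ell_n-\Lambda^{-1}\ell_{n+p}=1-\Lambda^{-1}+2r\operatorname{Re}\big(\chi e^{i(\omega n+\phi)}\big),\qquad\chi=1-\Lambda^{-1}e^{ip\omega}.
\]
The first-order sum in Eq.~(\ref{finite}) is then linear in $N$ plus a sinusoid of amplitude $\epsilon|\chi|/\sin(\omega/2)$. This describes the steps of $\rho(N)$ under slow driving.

For $0<\omega<\pi$ we get $\kappa_k=2r^2|\chi|^2\cos k\omega$. Summing over $k$ gives
\begin{equation}
\gamma=(1-\Lambda^{-1})\bar h+(1-\Lambda^{-1})^2\bar h^2\log_2\frac1{\bar h}
+\epsilon^2|\chi|^2\,\frac{\sin\big((M+\frac12)\omega\big)}{\sin(\omega/2)}+O(\bar h^2),
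\label{breath}
\end{equation}
uniformly in $r$ and $\omega$ subject to (\ref{nest}). The period $\tau$ need not be an integer.

For $\tau\gg M$ the third term is asymptotic to $2\epsilon^2(1-\Lambda^{-1})^2M$. This is what one obtains by averaging the static formula over the cycle, as in \cite{LGDL}. At fixed $\tau$, however, the term has no logarithm and that averaging fails. In between, the term changes sign. At $\tau=(4M+2)/3$ it is asymptotic to $-\frac4{3\pi}\epsilon^2(1-\Lambda^{-1})^2M$, which exceeds the remainder by a factor of order $M$ when $r>0$ is fixed. A small breathing hole therefore leaks faster than the fixed hole of the same mean size when driven very slowly, and more slowly at this intermediate period.

\subsection{Random Hole}

Let the intervals $J_n\subset[-R,R]$ be independent and identically distributed. The averages in Theorem~\ref{t2} exist almost surely by the ergodic theorem. The variable $\theta_n$ is within $2R\,2^{-k}$ of a function of $J_n,\dots,J_{n+k-1}$, and this function is independent of $\theta_{n+k}$. Hence $\kappa_k=O(2^{-k})$, and almost surely
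\begin{equation}
\gamma=\bar\theta\,\bar h+\bar\theta^2\bar h^2\log_2\frac1{\bar h}+O(\bar h^2),\qquad\bar\theta=\mathbb E\,\theta_0 .
\end{equation}

Suppose instead that holes of length $h$ are placed independently and uniformly on the whole circle. Then $\mathbb E\,q_0=h(1-h)^m$, so $\mathbb E\,q_0q_k=h^2+O(mh^3)$ for all $k\ge0$. Independence gives $\mathbb E\,C_{0,k}=0$ for $k>m$. The two terms of order $mh^2$ in Theorem~\ref{t1} cancel, and almost surely $\gamma=h+\frac12h^2+O(h^3\ln^2h)$.

\subsection{Slowest and Fastest Holes}

We now optimise over all positions and motions. Write $h=\sum_kd_k2^{-k}$ in binary, using the expansion that does not end in all ones, and put
\begin{equation}
P_h(z)=1-z+\sum_{k\ge1}d_k(z/2)^k .
\end{equation}
This function is convex on $[1,6/5]$. For $0<h\le1/16$ we have $P_h(1)=h$ and
\[
P_h(6/5)\le-\tfrac15+\sum_{k\ge5}(3/5)^k=-0.0056 .
\]
So $P_h$ has a unique root $z_h$ in $(1,6/5)$. By convexity $P_h'\le-0.028$ on $[1,z_h]$, and in particular $z_h=1+O(h)$.

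\begin{theorem}
\label{t3}
\leavevmode
\begin{itemize}
\item[(a)] For any arcs $H_n$ of lengths $h_n<1$, and every $N$, the survival probability $\rho(N)$ is at most that of the holes $[0,h_n)$.
\item[(b)] If $h_n\le h\le1/16$ for all $n$, then $\rho(N)\ge z_h^{-N}$ for every $N$.
\item[(c)] Let $h\le1/16$ and $H^+=[a,a+h)$, where $a=1-2^{1-m}$. If the digits of $h$ contain no $m-1$ consecutive ones, then the fixed hole $H^+$ minimises $\rho(N)$, for every $N$, among all sequences with $h_n\le h$. Its escape rate is $\ln z_h$. If only the first $L>m$ digits are free of such a run, its escape rate is at least $\ln z_h-O((z_h/2)^L)$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $N$, erase the later holes and use the notation (\ref{AB}). Extend $1_{A_n}$ periodically to the real line. For real intervals $I$, put
\[
\mu_n(I)=\int_I1_{A_n}\,dx,\qquad W_n(\ell)=\sup_{|I|=\ell}\mu_n(I).
\]
Then $W_n(1)=s_n$ and $W_n(\ell+1)=W_n(\ell)+s_n$. Since $A_n=f^{-1}A_{n+1}\setminus H_n$, we have
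\begin{equation}
\mu_n(I)\le\tfrac12\mu_{n+1}(2I),\quad\text{with equality if $I$ misses $H_n$ modulo 1.}
\label{mu}
\end{equation}

(a) Equation~(\ref{mu}) gives $W_n(\ell)\le\frac12W_{n+1}(2\ell)$. Applied to the arc complementary to $H_n$, it also gives $s_n\le\frac12W_{n+1}(2-2h_n)$. Hence, for $0\le\ell\le1$,
\begin{equation}
W_n(\ell)\le\tfrac12W_{n+1}\big(2\min\{\ell,1-h_n\}\big).
\label{W}
\end{equation}
Let $F_n(\ell)$ be $\mu_n([0,\ell))$ computed for the particular holes $[1-h_n,1)$. It satisfies (\ref{W}) with equality, and $F_n(\ell+1)=F_n(\ell)+F_n(1)$. Since $W_N(\ell)=F_N(\ell)=\ell$, downward induction gives $W_n\le F_n$ for all $n\le N$. Thus $\rho(N)=W_0(1)\le F_0(1)$. The reflection $x\mapsto-x$ commutes with $f$ and takes these holes to $[0,h_n)$, up to endpoints.

(b) Let $t_k$ be the fractional part of $2^kh$, so that $2t_{k-1}=d_k+t_k$. Then
\[
|B_n|\le\tfrac12W_{n+1}(2h)=\tfrac12\big(d_1s_{n+1}+W_{n+1}(t_1)\big),\qquad
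W_i(t_{k-1})\le\tfrac12\big(d_ks_{i+1}+W_{i+1}(t_k)\big).
\]
We iterate the second inequality. The remainder after $k$ steps is at most $2^{-k}$, so
\begin{equation}
s_{n+1}-s_n\le\sum_{k\ge1}d_k2^{-k}s_{n+k}.
\label{digit}
\end{equation}
Define $u_n=1$ for $n\le0$, and for $n\ge1$
\begin{equation}
1-\frac1{u_n}=\sum_{k\ge1}d_k2^{-k}\,u_{n-1}u_{n-2}\cdots u_{n-k+1}.
\label{u}
\end{equation}
The right side increases with each $u_i$, and a constant sequence $z$ solves (\ref{u}) exactly when $P_h(z)=0$. By induction, $1\le u_{n-1}\le u_n\le z_h$. By monotone convergence, $u_n\to z_h$.

Divide Eq.~(\ref{digit}) by $s_{n+1}$ and compare with Eq.~(\ref{u}). Downward induction gives $s_{n+1}/s_n\le u_{N-n}$. Therefore
\begin{equation}
\rho(N)\ge(u_1\cdots u_N)^{-1}\ge z_h^{-N}.
\label{low}
\end{equation}

(c) Put $j=m-1$, so that $a=1-2^{-j}$, $h\le2^{-j-1}$ and $H^+\subset[a,1)$. Let $I_k$ be the arc of length $t_k$ that starts at $f^ka$. For $1\le k<j$ it starts at $1-2^{k-j}$ and ends no later than $1-2^{k-j-1}\le a$. For $k\ge j$ it equals $[0,t_k)$, and $t_k<a$ because the digits contain no $j$ consecutive ones.

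So every $I_k$ with $k\ge1$ misses $H^+$. By the equality case of (\ref{mu}), each step leading to Eq.~(\ref{digit}) is an equality for $n<N$, once $W_{n+k}(t_k)$ is replaced by $\mu_{n+k}(I_k)$. Hence $H^+$ attains the first bound in (\ref{low}), and its rate is $\ln z_h$.

For the last statement, let $h'$ consist of the first $L$ digits of $h$. The same argument, with the same $j$, shows that $[a,a+h')\subset H^+$ has rate $\ln z_{h'}$. Since $P_{h'}\le P_h$, we have $z_{h'}\le z_h$, and
\[
0.028\,(z_h-z_{h'})\le P_h(z_{h'})=\sum_{k>L}d_k(z_{h'}/2)^k=O\big((z_h/2)^L\big).\qedhere
\]
\end{proof}

For $h=2^{-m}$ these are the extreme rates found in \cite{Sun} among cylinders, and we now see that no other arcs do better. The choice $L=2m-2$ is always allowed in (c), and gives an error $O(h^2)$. For most $h$ the error is far smaller. Only a fraction $O(L2^{-m})$ of the lengths in $(2^{-m-1},2^{-m}]$ have a run of $m-1$ ones among their first $L$ digits, and for all the others the error is $O((3/5)^L)$.

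Since $\sum_kkd_k2^{-k}=mh+O(h)$, expanding $P_h(z_h)=0$ gives $z_h=1+h+mh^2+O(h^2)$. The rate of $[0,h)$ is known from \cite{D}, and also follows from Theorem~\ref{t2} with $p=1$. Over all moving holes of length $h$ we obtain
\begin{equation}
\min\gamma=\frac h2+\frac{h^2}4\log_2\frac1h+O(h^2),\qquad
\sup\gamma=h+h^2\log_2\frac1h+O(h^2).
\end{equation}

Part (a) says that motion never gives slower escape than the slowest fixed hole. The corresponding statement for fast escape is false in general. Consider the oscillating hole with $\tau=2$ and length $11/64$ given by
\begin{equation}
H_n=\big[\tfrac{28}{64},\tfrac{39}{64}\big)\ \ (n\text{ even}),\qquad H_n=\big[\tfrac{25}{64},\tfrac{36}{64}\big)\ \ (n\text{ odd}).
\end{equation}
Write $x=0.x_0x_1\dots$ in binary. The words $0111$, $1000$, $10010$ and $100110$ are forbidden at even positions, and their complements at odd positions. Flip every digit with an odd index. This amounts to passing to the map $x\mapsto-2x$, whose fixed holes are studied in \cite{GH,DSS}. The forbidden words become $0010$, $1101$, $11000$ and $110011$ at all positions.

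An occurrence of $110$ would have to continue as $110010$, which contains $0010$. So the first $N$ flipped digits of a survivor contain neither $110$ nor $0010$. They consist of an alternating block, then a block of zeros, then a block of ones, and there are $O(N^2)$ such words. Hence $\rho(N)=O(N^22^{-N})$. Every point has a preimage outside the hole, so also $\rho(N)\ge2^{-N}$. Therefore $\gamma=\ln2$.

Every fixed hole of this length is strictly slower. Glendinning and Sidorov \cite{GS} proved that the orbits avoiding $(\alpha,\beta)$, where $0<\alpha<\beta<1$, form a set of positive Hausdorff dimension whenever
\[
\beta-\alpha<\tfrac14\prod_{n\ge1}\big(1-2^{-2^n}\big)=0.175092\dots
\]
Since $11/64=0.171875$, this applies to a slight enlargement of any such hole whose closure avoids $0$. Any other hole lies, up to reflection, in $[-\frac{11}{128},\frac{11}{64}]$. It then stays away from $[\frac13,\frac67]$, which contains the orbits of all concatenations of $01$ and $011$. In both cases a set of dimension $d>0$ has orbits that keep a distance $\delta>0$ from the hole. The $\delta2^{-N}$-neighbourhood of this set survives $N$ steps, so $\gamma\le(1-d)\ln2<\ln2$.

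\section{Final Remarks and Conclusions}
\label{sec4}

We have turned the overlap description of a time-dependent hole into a theorem that holds through second order for every motion of an interval. Two ingredients had to be added to the picture of \cite{LGDL}. All returns of the hole within the stretching time $\log_2(1/h)$ must be removed, which changes the linear term under fast driving. The remaining pieces are then correlated over the same time, which produces the $h^2\ln h$ term and its dependence on the driving period in Eq.~(\ref{breath}).

We have also identified the slowest hole for every length and the fastest hole for the lengths in Theorem~\ref{t3}(c), and shown by an example that a moving hole can beat all fixed holes of its size.

Some questions remain. When the digits of $h$ contain a long run of ones, we determine the largest escape rate only up to the error in Theorem~\ref{t3}(c). We do not know the smallest length at which a moving hole reaches $\gamma=\ln2$. Finally, the proofs rely on the exact relation (\ref{P2}), so nonlinear maps and systems with mixed phase space need further arguments.

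\begin{thebibliography}{99}
\bibitem{APT} E. G. Altmann, J. S. E. Portela and T. T\'el, Rev. Mod. Phys. \textbf{85}, 869 (2013).
\bibitem{KL} G. Keller and C. Liverani, J. Stat. Phys. \textbf{135}, 519 (2009).
\bibitem{BY} L. A. Bunimovich and A. Yurchenko, Israel J. Math. \textbf{182}, 229 (2011).
\bibitem{GDA} O. Georgiou, C. P. Dettmann and E. G. Altmann, Chaos \textbf{22}, 043115 (2012).
\bibitem{CKD} G. Cristadoro, G. Knight and M. Degli Esposti, \emph{Follow the fugitive: an application of the method of images to open dynamical systems}, arXiv:1212.0673.
\bibitem{D} C. P. Dettmann, \emph{Open circle maps: small hole asymptotics}, arXiv:1112.5390.
\bibitem{BCL} C. Bonanno, G. Cristadoro and M. Lenci, \emph{Maximal escape rate for shifts}, arXiv:2112.14248.
\bibitem{LGDL} A. L. P. Livorati, O. Georgiou, C. P. Dettmann and E. D. Leonel, \emph{Escape through a time-dependent hole in the doubling map}, arXiv:1312.7030.
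\bibitem{BV} W. Bahsoun and S. Vaienti, \emph{Escape rates formulae and metastability for randomly perturbed maps}, arXiv:1206.3654.
\bibitem{AFGV} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{Perturbation formulae for quenched random dynamics with applications to open systems and extreme value theory}, arXiv:2206.02471.
\bibitem{KSW} D. Kong, B. Sun and Z. Wang, \emph{Open dynamical systems with a moving hole}, arXiv:2505.02336.
\bibitem{Sun} B. Sun, \emph{Survivor sets with a time-dependent forbidden word}, arXiv:2612.37324.
\bibitem{OB} G. L. O'Brien, Ann. Probab. \textbf{15}, 281 (1987).
\bibitem{FFT} A. C. M. Freitas, J. M. Freitas and M. Todd, Adv. Math. \textbf{231}, 2626 (2012).
\bibitem{BD} L. A. Bunimovich and C. P. Dettmann, Europhys. Lett. \textbf{80}, 40001 (2007).
\bibitem{Och} P. Ochem, \emph{Doubled patterns are 3-avoidable}, arXiv:1510.01753.
\bibitem{Ros} M. Rosenfeld, \emph{Finding lower bounds on the growth and entropy of subshifts over countable groups}, arXiv:2204.00394.
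\bibitem{GH} P. Glendinning and C. Hege, \emph{The boundary of chaos for piecewise smooth maps and the boundary of positive Hausdorff dimension for survivor sets of open maps}, arXiv:2508.21429.
\bibitem{DSS} Y. Ding, W. Steiner and Y. Sun, \emph{Open dynamical systems in topologically expansive decreasing Lorenz maps}, arXiv:2610.03327.
\bibitem{GS} P. Glendinning and N. Sidorov, \emph{The doubling map with asymmetrical holes}, arXiv:1302.2486.
\end{thebibliography}

\end{document}
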